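\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}

\theoremstyle{remark}
\newtheorem{rem}[teo]{Remark}

\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\de}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\TT}{\mathcal{T}}

\title[Quasilinear Parabolic Equations by One Energy Inequality]{Quasilinear
Parabolic Equations on Manifolds by One Energy Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Mantegazza and Martinazzi on the local
well--posedness in $C^\infty$ of quasilinear parabolic equations of order $2p$
on closed manifolds. Existence, uniqueness and continuous dependence all follow
from one elementary inequality, without linear parabolic theory and without
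regularity theory.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Throughout the paper $(M,g)$ is a closed $n$--dimensional Riemannian manifold,
with Levi--Civita connection $\nabla$, Laplacian $\Delta$ and volume measure
$d\mu$. Repeated indices are summed.

Given an integer $p\ge1$ and a function $u_0\in C^\infty(M)$, we study the
Cauchy problem
\begin{equation}\label{problem}
\begin{cases}
u_t=Q[u]&\text{in }M\times[0,T],\\
u(\,\cdot\,,0)=u_0&\text{on }M,
\end{cases}
\end{equation}
for the operator $Q[u]=A(u)\cdot\nabla^{2p}u+b(u)$, where
\begin{align*}
A(u)\cdot\nabla^{2p}w&=A^{i_1\dots i_{2p}}(x,t,u,\nabla u,\dots,\nabla^{2p-1}u)\,
\nabla^{2p}_{i_1\dots i_{2p}}w,\\
b(u)&=b(x,t,u,\nabla u,\dots,\nabla^{2p-1}u).
\end{align*}
The hypotheses are those of~\cite{MM}. The leading coefficient is a product
\begin{equation}\label{product}
A^{i_1j_1\dots i_pj_p}=(-1)^{p-1}E_1^{i_1j_1}\cdots E_p^{i_pj_p},
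\end{equation}
and $E_1,\dots,E_p$, $b$ are smooth in $x\in M$, $t\in[0,\TT)$, $u\in\RR$ and
$\psi_j\in\otimes^jT^*_xM$, for some $\TT>0$. The operator is \emph{locally
elliptic}: to all $T<\TT$ and $L>0$ there corresponds $\lambda>0$ such that, for
$\ell=1,\dots,p$ and all $\xi\in T_x^*M$,
\begin{equation}\label{elliptic}
E_\ell^{ij}(x,t,u,\psi_1,\dots,\psi_{2p-1})\,\xi_i\xi_j\ge\lambda|\xi|^2
\qquad\text{if }t\le T\text{ and }|u|,|\psi_1|,\dots,|\psi_{2p-1}|\le L.
\end{equation}
The tensors $E_\ell$ need not be symmetric, and no growth condition is imposed.

We give a new proof of the following result of Mantegazza and
Martinazzi~\cite[Theorem~1.1]{MM}, stated here with the meaning of continuous
dependence spelled out.

\begin{teo}\label{main}
Problem~\eqref{problem} has a solution in $C^\infty(M\times[0,T])$ for some
$T\in(0,\TT)$ depending on $u_0\in C^\infty(M)$.

Moreover, let $u$ be a smooth solution on any interval $[0,T]$ with $T<\TT$.
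Then $u$ is the only smooth solution on $[0,T]$ with datum $u_0$. If
$u_{0,\nu}\to u_0$ in $C^\infty(M)$, then for large $\nu$ there is a smooth
solution $u_\nu$ with datum $u_{0,\nu}$ on the whole of $[0,T]$, and
$u_\nu\to u$ in $C^\infty(M\times[0,T])$.
\end{teo}

\medskip

Statements of this kind are what allows a geometric flow to start, once a gauge
has been fixed. Their proofs usually rest on a theory of linear equations with
variable coefficients. Polden~\cite{polden,HP} built one in parabolic Sobolev
spaces, but Sharples~\cite{sharples} found a gap in his passage to the nonlinear
problem. The proof in~\cite{MM} closes this gap. Besides Polden's linear theorem,
it uses parabolic Sobolev embeddings, the differentiability of
$u\mapsto u_t-Q[u]$ between such spaces, the inverse function theorem at a
carefully chosen point, parabolic regularity, and a separate estimate for
uniqueness. Huang~\cite{huang} obtains existence and uniqueness, even for fully
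nonlinear systems, from Solonnikov's Schauder estimates, a fixed point argument
and a bootstrap. The recent formalization of the Ricci--DeTurck flow
in~\cite{CLQ} goes through maximal regularity, a fixed point argument and a
regularity theorem.

The energy method is closer to what we do. Taylor~\cite[Chapter~15,
Sections~7--8]{taylor} applies it to systems of order two, also with data of
finite regularity. He uses Friedrichs mollifiers, Moser estimates and, for
leading coefficients depending on $\nabla u$, paradifferential operators. The
solution is first found as a weak limit in one Sobolev space, and its regularity
is improved afterwards. Graf, Kunzinger and Mitrovic~\cite{GKM} construct weak
solutions on closed manifolds by Galerkin approximation with eigenfunctions of
$\Delta$. In a remark they indicate how their scheme applies to operators of
order $2p$, under uniform assumptions on the coefficients and with bounds in
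$L^2(0,T;H^p(M))$.

We derive all of Theorem~\ref{main} from the single inequality
\[
\langle Q[v+w]-Q[v],w\rangle_{H^s}\le K\|w\|_{H^s}^2 ,
\]
valid around any smooth function $v$, for large $s\equiv p\pmod 2$, with $K$
depending on $w$ only through a bound for $\|w\|_{H^{s-2}}$. Three features keep
the argument short.
\begin{itemize}
\item The parity of $s$ lets us write the left--hand side as the integral of a
product of two expressions of the same order $s+p$. All the nonlinear terms can
then be estimated \emph{pointwise}, so that no Moser or Gagliardo--Nirenberg
inequality is needed.
\item Since $K$ involves only the preceding norm, the Galerkin approximations are
bounded in $C^\infty(M)$ on one time interval. Their limit is smooth from the
start, and no weak solution appears.
\item Since $v$ is arbitrary, existence ($v=u_0$) and continuous dependence
($v=u$) are two cases of one proposition, and uniqueness is the inequality
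itself.
\end{itemize}
Apart from calculus on $M$, we use the eigenfunctions and Sobolev norms of the
fixed operator $\Delta$, the Sobolev embedding on $M$, ordinary differential
equations and the Arzel\`a--Ascoli theorem.

The individual devices are classical, and our contribution is this arrangement of
them. Galerkin approximation under a one--sided estimate in a high Sobolev norm
was used for the Euler equations by Temam~\cite{temam} and by Kato and
Lai~\cite{KL}. Finding a true solution near an approximate one is the idea of the
\emph{a posteriori} analysis of the Navier--Stokes equations by Chernyshenko,
Constantin, Robinson and Titi~\cite{CCRT}, carried to all Sobolev orders by
Morosi and Pizzocchero~\cite{MP}. The observation that only one factor in a
differentiated product can have high order is familiar from quasilinear wave
equations. The integration by parts in Section~\ref{gardingsec} is the one behind
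Ladyzhenskaya's second fundamental inequality~\cite{lady} and Polden's version of
G\r{a}rding's inequality~\cite{polden}.

\medskip

In Section~\ref{mainsec} we state the inequality as Lemma~\ref{key} and deduce
Theorem~\ref{main}. The lemma is proved in Section~\ref{keysec}, by means of a
G\r{a}rding inequality whose proof is given in Section~\ref{gardingsec}.

\medskip

\emph{We write $c$ and $C$ for positive constants, not necessarily the same at
each occurrence.}

\section{Proof of the Main Theorem}\label{mainsec}

Let $\Lambda=1-\Delta$. For $f,h\in C^\infty(M)$ and any integer $s\ge0$ we set
\[
\langle f,h\rangle_s=\int_M f\,\Lambda^sh\,d\mu,\qquad
\|f\|_s=\langle f,f\rangle_s^{1/2}.
\]
We use three standard facts, see for instance~\cite[Chapter~III, Sections~2
and~5]{LM}.
\begin{itemize}
\item[(F1)] $L^2(M)$ has an orthonormal basis of smooth functions
$\varphi_1,\varphi_2,\dots$ with $\Lambda\varphi_i=\theta_i\varphi_i$ and
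$\theta_i\ge1$.
\item[(F2)] The norm $\|f\|_s$ is equivalent to
$\sum_{j=0}^s\|\nabla^jf\|_{L^2(M)}$.
\item[(F3)] If $s>l+n/2$, then $\|f\|_{C^l(M)}\le C\|f\|_s$.
\end{itemize}
By Parseval's identity,
$\langle f,h\rangle_s=\sum_i\theta_i^s\langle f,\varphi_i\rangle_0\langle
h,\varphi_i\rangle_0$. Hence $\|f\|_s$ is nondecreasing in $s$, and the
$L^2$--projection $P_N$ onto $V_N=\operatorname{span}\{\varphi_1,\dots,\varphi_N\}$
is orthogonal for all these scalar products at once.

We call $s$ \emph{admissible} if $s=2k+p$ for an integer $k>p+2+n/2$. The
admissible numbers form a sequence $\sigma,\sigma+2,\sigma+4,\dots$

In the next two statements we fix $T\in(0,\TT)$ and an arbitrary function
$v\in C^\infty(M\times[0,T])$. Constants may depend on $(M,g)$, $Q$, $T$ and $v$.

\begin{lemma}\label{key}
For every admissible $s$ and every $R>0$ there is a constant $K=K(s,R)>0$ such
that, at every time $t\in[0,T]$,
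\[
\langle Q[v+w]-Q[v],w\rangle_s\le K\|w\|_s^2
\qquad\text{for all $w\in C^\infty(M)$ with $\|w\|_{s-2}\le R$.}
\]
\end{lemma}

The proof is in Section~\ref{keysec}. The lemma implies that if $v$ almost solves
the problem, then there is a true solution close to it. Let $r=Q[v]-v_t$. Given
$u_0\in C^\infty(M)$ and $\tau\in(0,T]$, we measure the defect of $v$ by
\[
D_s=\|u_0-v(\,\cdot\,,0)\|_s^2+\int_0^\tau\|r\|_s^2\,dt .
\]

\begin{prop}\label{near}
There is $\ve>0$, independent of $u_0$ and $\tau$, with the following property.
If $D_\sigma\le\ve$, then problem~\eqref{problem} has a smooth solution $u$ on
$M\times[0,\tau]$, and for every admissible $s$
\begin{equation}\label{close}
\sup_{[0,\tau]}\|u-v\|_s^2\le C_sD_s,
\end{equation}
where $C_s$ depends on $u_0$ and $\tau$ only through an upper bound for $D_s$.
\end{prop}

\begin{proof}
Let $w_N(t)\in V_N$ be the maximal solution in $[0,\tau]$ of the ordinary
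differential equation
\begin{equation}\label{ode}
\de_tw_N=P_N\bigl(Q[v+w_N]-v_t\bigr),\qquad
w_N(0)=P_N\bigl(u_0-v(\,\cdot\,,0)\bigr),
\end{equation}
whose right--hand side is smooth on $[0,T]\times V_N$. Let $s$ be admissible. As
long as $\|w_N\|_{s-2}\le R$, Lemma~\ref{key} gives
\[
\frac{d}{dt}\|w_N\|_s^2
=2\langle Q[v+w_N]-Q[v],w_N\rangle_s+2\langle r,w_N\rangle_s
\le\bigl(2K(s,R)+1\bigr)\|w_N\|_s^2+\|r\|_s^2,
\]
and so, by Gronwall's lemma,
\begin{equation}\label{gronwall}
\|w_N\|_s^2\le e^{(2K(s,R)+1)T}D_s .
\end{equation}

Take first $s=\sigma$, $R=1$ and $\ve=\frac12e^{-(2K(\sigma,1)+1)T}$. Then
$\|w_N\|_\sigma^2\le1/2$ at time zero and, by~\eqref{gronwall}, for as long as
$\|w_N\|_\sigma\le1$. By continuity $\|w_N\|_\sigma$ never reaches the value $1$.
Therefore $w_N$ exists on all of $[0,\tau]$ and satisfies~\eqref{gronwall} there
for $s=\sigma$. Now the bound for $\|w_N\|_{s-2}$ provides a number $R$ to be
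used for $\|w_N\|_s$, and $D_{s-2}\le D_s$. By induction,
\begin{equation}\label{allbounds}
\sup_{[0,\tau]}\|w_N\|_s^2\le C_sD_s\qquad\text{for every admissible }s,
\end{equation}
with $C_s$ as in the statement and independent of $N$.

By~\eqref{allbounds} and (F3), every space derivative of $w_N$ is bounded on
$M\times[0,\tau]$, uniformly in $N$. The same holds for $\de_tw_N$, by (F2), (F3)
and the inequality $\|\de_tw_N\|_s\le\|Q[v+w_N]-v_t\|_s$. By the
Arzel\`a--Ascoli theorem and a diagonal argument, a subsequence of $v+w_N$
converges uniformly, together with all its space derivatives, to a function $u$.
This function satisfies~\eqref{close}. For $i\le N$, equation~\eqref{ode} says
that
\[
\langle (v+w_N)(\,\cdot\,,t),\varphi_i\rangle_0
=\langle u_0,\varphi_i\rangle_0+\int_0^t\langle Q[v+w_N],\varphi_i\rangle_0\,dt'.
\]
Passing to the limit for each $i$, we get
$u(\,\cdot\,,t)=u_0+\int_0^tQ[u]\,dt'$. All the space derivatives of $Q[u]$ are
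continuous, so $\de_t\nabla^lu=\nabla^lQ[u]$ for every $l\ge0$. By the chain rule
and induction on $j$,
\begin{equation}\label{time}
\de_t^j\nabla^lu=\Psi_{j,l}(x,t,u,\nabla u,\dots,\nabla^{l+2pj}u)
\qquad\text{for all }j,l\ge0,
\end{equation}
with smooth maps $\Psi_{j,l}$ determined by $Q$ and $g$. Thus $u$ is a smooth
solution.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
\emph{Existence.} Fix any $T\in(0,\TT)$ and let $v(\,\cdot\,,t)=u_0$ for all $t$.
Then $D_\sigma=\int_0^\tau\|Q[u_0]\|_\sigma^2\,dt$ is at most $\ve$ for small
$\tau>0$, and Proposition~\ref{near} gives a smooth solution on $[0,\tau]$.

\emph{Uniqueness.} Let $u$ and $v$ be smooth solutions on $[0,T]$ with the same
datum, let $w=u-v$, and choose $R>\max_{[0,T]}\|w\|_{\sigma-2}$. By
Lemma~\ref{key},
\[
\frac{d}{dt}\|w\|_\sigma^2=2\langle Q[v+w]-Q[v],w\rangle_\sigma
\le2K\|w\|_\sigma^2 .
\]
Since $w$ vanishes at time zero, it vanishes identically.

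\emph{Continuous dependence.} Apply Proposition~\ref{near} with $v=u$, $\tau=T$
and datum $u_{0,\nu}$. Here $r=0$, so $D_s=\|u_{0,\nu}-u_0\|_s^2\to0$ for every
$s$. Hence, for large $\nu$, there is a smooth solution $u_\nu$ on $[0,T]$.
By~\eqref{close} and (F3), $u_\nu\to u$ uniformly with all space derivatives. The
time and mixed derivatives converge by~\eqref{time}.
\end{proof}

\section{Proof of Lemma~\ref{key}}\label{keysec}

Write $s=2k+p$ and $m=2k+2p$. In this section the constants may depend on $s$ and
$R$, but not on $w$ or on $t\in[0,T]$. Admissibility means that
$s-2>k+2p+n/2$, so (F3) gives
\begin{equation}\label{low}
\|w\|_{C^{k+2p}(M)}\le C .
\end{equation}
By a \emph{coefficient} we mean a tensor
$\Phi(x,t,w,\nabla w,\dots,\nabla^{2p-1}w)$, where $\Phi$ is a fixed smooth map.
Each coefficient is bounded, by~\eqref{low} and the compactness of
$M\times[0,T]$.

Let $G=Q[v+w]-Q[v]$. By the fundamental theorem of calculus,
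\begin{equation}\label{difference}
\begin{split}
G&=A(v+w)\cdot\nabla^{2p}w
+\int_0^1\frac{d}{d\rho}\Bigl(A(v+\rho w)\cdot\nabla^{2p}v+b(v+\rho w)\Bigr)\,d\rho\\
&=A(v+w)\cdot\nabla^{2p}w+\sum_{j=0}^{2p-1}B_j\cdot\nabla^jw,
\end{split}
\end{equation}
where $A(v+w)$ and the $B_j$ are coefficients.

We apply $\Lambda^k$ to~\eqref{difference}, which involves at most $2k$
differentiations. A derivative falling on a factor $\nabla^jw$ raises its order
by one. A derivative falling on a coefficient produces, by the chain rule, a sum
of terms, each consisting of a coefficient and at most one new factor $\nabla^jw$
with $j\le2p$. Therefore $\Lambda^kG$ is a finite sum of contractions of tensors
\[
\Phi\otimes\nabla^{j_1}w\otimes\dots\otimes\nabla^{j_q}w,
\qquad q\ge1,\quad j_1\ge\dots\ge j_q,
\]
where $\Phi$ is a coefficient and each of the other factors had order at most
$2p$ when it first appeared. As only $2k$ derivatives are available, we see the
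following.
\begin{itemize}
\item At most one factor receives more than $k$ of them. Hence
$j_2,\dots,j_q\le k+2p$ and, by~\eqref{low}, the term is bounded pointwise by
$C|\nabla^{j_1}w|$.
\item We have $j_1\le m-1$, unless all $2k$ derivatives fall on the factor
$\nabla^{2p}w$ in the first term of~\eqref{difference}. Indeed, creating a new
factor uses up one derivative.
\end{itemize}
Consequently, by (F2),
\[
\Lambda^kG=(-1)^kA(v+w)\cdot\Delta^k\nabla^{2p}w+Z_1,\qquad
\Lambda^{k+p}w=(-1)^{k+p}\Delta^{k+p}w+Z_2,
\]
with $\|Z_1\|_0+\|Z_2\|_0\le C\|w\|_{m-1}$. Here $\Delta$ acts on tensors as
$g^{ij}\nabla_i\nabla_j$, and the second formula is just the binomial expansion.
The two leading terms are contractions of $\nabla^mw$, with $L^2$--norm at most
$C\|w\|_m$.

We multiply these formulas and integrate. By~\eqref{product}, the product of the
leading terms carries the sign $(-1)^k(-1)^{p-1}(-1)^{k+p}=-1$. Since $\Lambda$
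is symmetric, we obtain
\begin{equation}\label{pairing}
\langle G,w\rangle_s=\int_M\Lambda^kG\;\Lambda^{k+p}w\,d\mu
\le-\int_MS\cdot(\nabla^mw\otimes\nabla^mw)\,d\mu+C\|w\|_m\|w\|_{m-1},
\end{equation}
where the dot denotes full contraction and
\[
S=(g^{-1})^{\otimes k}\otimes E_1(v+w)\otimes\dots\otimes E_p(v+w)
\otimes(g^{-1})^{\otimes(k+p)} .
\]
By~\eqref{low} and~\eqref{elliptic}, we have $\|S\|_{C^1(M)}\le C$ and the $m$
factors of $S$ are positive definite, uniformly in $w$ and $t$. Thus
Proposition~\ref{garding} below applies. Together with Young's inequality, it
gives
\begin{align*}
\langle G,w\rangle_s&\le-c\|w\|_m^2+C\|w\|_m\|w\|_{m-1}\\
&\le-\frac c2\|w\|_m^2+C\|w\|_{m-1}^2
=\sum_i\Bigl(C\theta_i^{m-1}-\frac c2\theta_i^m\Bigr)\langle w,\varphi_i\rangle_0^2 .
\end{align*}
The polynomial $C\theta^{m-1}-\frac c2\theta^m$ is bounded above on $[1,\infty)$
by some $K>0$. Hence $\langle G,w\rangle_s\le K\|w\|_0^2\le K\|w\|_s^2$. \qed

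\section{A G\r{a}rding Inequality for Product Tensors}\label{gardingsec}

For a $(2m,0)$--tensor $S$ and $w\in C^\infty(M)$ we write
\[
I(S)=\int_MS\cdot(\nabla^mw\otimes\nabla^mw)\,d\mu
=\int_MS^{i_1\dots i_mj_1\dots j_m}\,\nabla^m_{i_1\dots i_m}w\,
\nabla^m_{j_1\dots j_m}w\,d\mu .
\]

\begin{prop}\label{garding}
Let $m\ge1$, $\lambda>0$ and $S=F_1\otimes\dots\otimes F_m$, where the smooth
$(2,0)$--tensors $F_a$ satisfy $F_a^{ij}\xi_i\xi_j\ge\lambda|\xi|^2$ for all
$\xi\in T^*M$. If $\|S\|_{C^1(M)}\le H$, then
\begin{equation}\label{gardingineq}
I(S)\ge c\|w\|_m^2-C\|w\|_m\|w\|_{m-1}\qquad\text{for all }w\in C^\infty(M),
\end{equation}
where $c$ and $C$ depend only on $(M,g)$, $m$, $\lambda$ and $H$.
\end{prop}

\begin{proof}
Let $\simeq$ denote equality up to an error bounded by $C\|w\|_m\|w\|_{m-1}$. We
claim that, for any tensor $S$ with $\|S\|_{C^1(M)}\le H$, permuting the $2m$
indices of $S$ changes $I(S)$ only by such an error.

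Permutations preserve the $C^1$--norm, so it is enough to consider a set of
generators: the permutations of the $i$'s, those of the $j$'s, and the exchange
of $i_1$ with $j_1$. For the first two kinds we use the Ricci identity, by which
reordering the derivatives in $\nabla^mw$ changes this tensor pointwise by at
most $C\sum_{l<m}|\nabla^lw|$. For the exchange, let $Y=\nabla^{m-1}w$ and let
$\alpha$, $\beta$ stand for the remaining indices. We integrate by parts, commute
two derivatives and integrate by parts again:
\begin{align*}
\int_MS^{i\alpha j\beta}\,\nabla_iY_\alpha\nabla_jY_\beta\,d\mu
&\simeq-\int_MS^{i\alpha j\beta}\,Y_\alpha\nabla_i\nabla_jY_\beta\,d\mu\\
&\simeq-\int_MS^{i\alpha j\beta}\,Y_\alpha\nabla_j\nabla_iY_\beta\,d\mu
\simeq\int_MS^{i\alpha j\beta}\,\nabla_jY_\alpha\nabla_iY_\beta\,d\mu .
\end{align*}
The integrands we have dropped are bounded by $C|\nabla S|\,|Y|\,|\nabla Y|$ or
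by $C|S|\,|Y|^2$, so the claim follows from (F2).

Now let $S=F_1\otimes\dots\otimes F_m$ and let $\bar F_a$ be the symmetric part
of $F_a$. The tensor
\[
\bar S^{\,i_1\dots i_mj_1\dots j_m}=\bar F_1^{i_1j_1}\cdots\bar F_m^{i_mj_m}
\]
is an average of $2^m$ permutations of $S$, hence $I(S)\simeq I(\bar S)$. At a
point $x$, choose for each $a$ an orthonormal basis of $T_x^*M$ diagonalizing
$\bar F_a$. The tensor products of these vectors form an orthonormal basis of
$\otimes^mT_x^*M$, in which the bilinear form $\bar S$ is diagonal with entries
at least $\lambda^m$. Therefore, by (F2),
\[
I(\bar S)\ge\lambda^m\|\nabla^mw\|_{L^2(M)}^2\ge c\|w\|_m^2-C\|w\|_{m-1}^2 .
\]
Since $\|w\|_{m-1}\le\|w\|_m$, this proves~\eqref{gardingineq}.
\end{proof}

\begin{rem}
The product structure~\eqref{product} serves only to make~\eqref{gardingineq}
elementary. Suppose instead that
$(-1)^{p-1}A^{i_1\dots i_{2p}}\xi_{i_1}\cdots\xi_{i_{2p}}\ge\lambda|\xi|^{2p}$,
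with $\lambda$ locally uniform as in~\eqref{elliptic}. Then~\eqref{pairing} holds
with $(-1)^{p-1}A$ in place of $E_1\otimes\dots\otimes E_p$, and
$S(\xi,\dots,\xi)\ge\lambda|\xi|^{2m}$. For such tensors,
inequality~\eqref{gardingineq}, with the same dependence of the constants, is the
classical inequality of G\r{a}rding~\cite{garding}. If one quotes it in place of
Proposition~\ref{garding}, Sections~\ref{mainsec} and~\ref{keysec} prove
Theorem~\ref{main} for these operators as well.
\end{rem}

\end{document}
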